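\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\A{\mathcal A}
\def\SL{\mathrm{SL}}
\def\T{\mathsf T}
\def\eps{\varepsilon}
\def\gen#1{\langle #1\rangle}
\def\JS#1#2{\left(\frac{#1}{#2}\right)}
\def\SM#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[The class number relations of Guo and Yang]{The class number
relations of Guo and Yang via a Galois twist of Zagier's Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Yang found a family of class number relations by intersecting
Shimura curves with Humbert surfaces. We give a short proof of all of
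these relations that uses no geometry. The main step is to apply a
cyclotomic Galois automorphism to the transformation law of unary theta
series.
\end{abstract}

\maketitle

\section{Introduction}

Identities among class numbers often have two kinds of proof. One may
count CM-points on the intersection of two cycles in a moduli space, or
one may place a generating series in a small space of modular forms. The
Hurwitz--Kronecker relation can be proved either way, and the work of
Hirzebruch and Zagier \cite{HZ} joins the two methods. The modular method
usually starts from Zagier's Eisenstein series of weight $3/2$
\cite{Zagier}, whose holomorphic part generates the Hurwitz class numbers
$H(k)$. Guo and Yang \cite{GY} applied the geometric method on the Siegel
modular threefold, and evaluated certain sums of class numbers in terms of
Cohen's Eisenstein series of weight $5/2$ \cite{Cohen}. The purpose of
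this paper is to give a short modular proof of their theorem.

We begin with the notation needed for the statement. Let $m$ be a positive
squarefree integer (called $D_0$ in \cite{GY}). Let
$Q(x_1,x_2)=ax_1^2+2bx_1x_2+cx_2^2$ be a positive definite integral form of
discriminant $-16m$ whose values on $\Z^2$ are all $0$ or $1$ modulo $4$.
The content of $Q$ divides $4$ and cannot be $2$. So either $Q$ is
primitive, or $m\equiv3\pmod4$ and $Q=4Q'$ with $Q'$ primitive. Choose a
value $t$ of $Q$, respectively of $Q'$, that is prime to $2m$. The
Kronecker symbols $\chi_p(Q)=\JS tp$, $p\mid m$, are genus characters, and
do not depend on $t$. Put
$$
D=\prod_{p\mid m,\ \chi_p(Q)=-1}p,\qquad N=\frac mD .
$$
By genus theory \cite[\S3.B]{Cox}, $D$ has an even number of prime factors.

For a discriminant $d<0$, let $h^*(d)$ be the class number $h(d)$, divided
by $3$ if $d=-3$ and by $2$ if $d=-4$. If $-k=\ell^2d_0$, with $\ell\ge1$
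and $d_0<0$ a fundamental discriminant, then
$H(k)=\sum_{g\mid\ell}h^*(g^2d_0)$, and we put
\begin{equation}\label{eq: HDN}
H_{D,N}(k)=2^{-\#\{p\,:\ p\mid m,\ p\nmid k\}}
\sum_{g\mid\ell}h^*(g^2d_0)\prod_{p\mid m}E_p(g),
\end{equation}
where
$$
E_p(g)=\begin{cases}
1-\JS{d_0}p,&p\mid D,\ p\nmid g,\\
0,&p\mid D,\ p\mid g,\\
1+\JS{d_0}p,&p\mid N,\ p\nmid g,\\
2,&p\mid N,\ p\mid g.\end{cases}
$$
The $E_p(g)$ are Eichler's local embedding numbers, so that
\eqref{eq: HDN} is the weighted count of CM-points on the Shimura curve
$X_0^D(N)$ used in \cite{GY}. We also put
$$
H(0)=-\frac1{12},\qquad
H_{D,N}(0)=-\frac1{12}\prod_{p\mid D}(p-1)\prod_{p\mid N}(p+1),
$$
and let $H$ and $H_{D,N}$ vanish at all other rational numbers. Throughout,
$e(z)=e^{2\pi iz}$, $q=e(\tau)$, $y=\operatorname{Im}\tau>0$ and
$\theta(\tau)=\sum_{j\in\Z}q^{j^2}$. Powers of $\tau$ are principal values.

\begin{Theorem}[{\cite[Theorem 1]{GY}}]\label{theorem: main}
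Let $Q$ be as above, and suppose that $D>1$. Define $a_n$ by
$$
\sum_{n\ge0}a_nq^n=\theta(\tau)^5-20\,\theta(\tau)
\frac{\eta(4\tau)^8}{\eta(2\tau)^4}=1-10q-70q^4-48q^5-\cdots.
$$
Then, for every positive integer $n\equiv0,1\pmod4$,
\begin{equation}\label{eq: main}
\sum_{\substack{u,v\in\Z\\u\equiv an,\ v\equiv cn\ (2)}}
H_{D,N}\left(mn-\frac{Q(v,u)}4\right)=a_nH_{D,N}(0).
\end{equation}
\end{Theorem}

For example, $Q=5x_1^2+2x_1x_2+5x_2^2$ has $(D,N)=(6,1)$, and the case $n=1$
reads $2H_{6,1}(3)+2H_{6,1}(4)=\frac23+1=(-10)(-\frac16)$.

The proof in \cite{GY} rests on the classification of Shimura curves in the
Siegel threefold, on a study of the singular relations of their CM-points,
and on van der Geer's theorem on Humbert surfaces \cite{Geer}. The work
closest to ours is that of Bringmann, Guo, Kane, Mertens and Yang
\cite{BGKMY}, who recently gave a modular proof of the case $Q=4Q'$ (compare
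their Theorem 1.2 with Lemma \ref{lemma: HDN} below). Starting from Zagier's
series, they construct forms of weight $3/2$ and level $4m$, one odd prime
at a time, using Hecke operators. They multiply these by binary theta
series, and return to level $4$ by a level-lowering operator, which requires
a study of the operators $U_p$ and $W_p$ in both integral and half-integral
weight. That theorem does not include primitive $Q$, which is the only case
that occurs when $m\equiv1,2\pmod4$.

We too multiply a form built from Zagier's series by binary theta series.
However, we work with vector-valued forms for $\SL(2,\Z)$, so that there is
no level to lower. The operator $V_m$ of Eichler and Zagier \cite[\S4]{EZ}
preserves modularity because of an identity among matrices with cyclotomic
entries. We conjugate this identity by a Galois automorphism. The square
roots in it are then multiplied by the genus characters of $Q$, and we
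obtain at once a form of weight $3/2$ whose coefficients are the numbers
$H_{D,N}(k)$. One Poisson summation finishes the proof. The two types of
$Q$ differ only in the choice of one vector, and even $m$ is treated
together with odd $m$. Besides Zagier's theorem, we use only textbook
facts: the theta transformation formula, the square of a quadratic Gauss
sum, the class number formula for orders, and the description of
$M_{5/2}(\Gamma_0(4))$.

Several ingredients have precedents. The combination of Hurwitz class
numbers in Lemma \ref{lemma: HDN} appears in \cite{BGKMY}, and for odd $m$
that lemma also follows from the recursions in Section 3 there. That degrees
of CM-divisors on a Shimura curve generate a form of weight $3/2$ is known
from the Siegel--Weil formula; see \cite[\S4]{Kudla}. Galois conjugation of
Weil representations is a familiar device, used for instance in
\cite{McGraw,HW}. Bruinier and Schwagenscheidt \cite{BS} obtain related
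class number identities by splitting a ternary lattice into a binary and a
unary part. No result of these papers is used below.

\begin{Remark}
The hypothesis $D>1$ enters only once, at the end of the proof of
Proposition \ref{prop: expansion}, where it makes the nonholomorphic terms
cancel. We do not treat $D=1$; relations for that case can be found in
\cite{BGKMY}.
\end{Remark}

\section{The lattice and the class numbers attached to $Q$}

In this section we encode the genus of $Q$ in a single integer $\lambda$,
and express $H_{D,N}$ through $H$. For $\alpha\mid m$ we write
$\eps(\alpha)=\prod_{p\mid\alpha}\chi_p(Q)$. Thus $\eps(p)=-1$ exactly when
$p\mid D$, and $\eps(m)=1$.

\subsection{A ternary lattice}
Let $G=\SM abbc$, so that $\det G=4m$. On $\Q^2\times\Q$ consider the
quadratic form and the associated bilinear form
$$
P(x,\nu)=\frac{Q(x)-\nu^2}4,\qquad
\gen{(x,\nu),(x',\nu')}=\frac{x^\T Gx'-\nu\nu'}2 .
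$$
By our hypothesis on the values of $Q$, the form $P$ is integer-valued on
$$
L=\{(x,\nu)\in\Z^2\times\Z:\ \nu\equiv Q(x)\bmod2\}.
$$
Hence $L$ is contained in its dual $L^\vee$. Since $L$ has index $2$ in
$\Z^3$, we have $|L^\vee/L|=2^2\cdot\det(G/2)\cdot\frac12=2m$. Pairing with
the basis $(1,0,a)$, $(0,1,c)$, $(0,0,2)$ of $L$ shows that $L^\vee$
consists of the pairs $(x,\nu)$ with
\begin{equation}\label{eq: dual}
x=G^{-1}\binom uv,\qquad u,v,\nu\in\Z,\qquad
u\equiv a\nu,\quad v\equiv c\nu\pmod2.
\end{equation}
For such $x$ we have $mQ(x)=Q(v,-u)/4$.

\begin{Lemma}\label{lemma: lambda}
The group $L^\vee/L$ is generated by a vector $\xi$ for which
$\lambda=4mP(\xi)$ is an integer satisfying
$$
\lambda\equiv1\pmod4,\qquad \JS\lambda p=\eps(p)\quad\text{for all }p\mid m.
$$
\end{Lemma}

\begin{proof}
Let $t$ be the value chosen in the introduction, attained at $(t_1,t_2)$.
Define $\xi$ by \eqref{eq: dual} with $(u,v)=(-2t_2,2t_1)$, taking $\nu=0$ if
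$Q$ is primitive and $\nu=1$ if $Q=4Q'$. Then $\lambda=t$ in the first case
and $\lambda=4t-m$ in the second, and both have the stated properties. If
$r\xi\in L$, then $\gen{r\xi,\xi}=r\lambda/2m$ is an integer, so $2m\mid r$.
Thus $\xi$ generates $L^\vee/L$.
\end{proof}

We fix $\xi$ and $\lambda$ from now on. For a prime $p\mid m$ and integers
$k$ and $r$, we have
\begin{equation}\label{eq: residue}
k\equiv-\lambda r^2\pmod{4m},\quad p\nmid k
\qquad\Longrightarrow\qquad\JS{-k}p=\eps(p).
\end{equation}
This includes $p=2$, because the congruence then holds modulo $8$.

\subsection{Reduction to Hurwitz class numbers}

\begin{Lemma}\label{lemma: HDN}
If $k\ge0$ and $k\equiv-\lambda r^2\pmod{4m}$ for some integer $r$, then
$$
H_{D,N}(k)=\sum_{\alpha\mid m}\eps(\alpha)\,\alpha\,H(k/\alpha^2).
$$
\end{Lemma}

\begin{proof}
For $k=0$ the right side is $-\frac1{12}\prod_{p\mid m}(1+\eps(p)p)$, which
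equals $H_{D,N}(0)$ because $\eps(m)=1$. Let $k>0$, and write
$-k=\ell^2d_0$. The class number formula for orders
\cite[Theorem 7.24]{Cox} states that
$$
h^*(g^2d_0)=h^*(d_0)\,g\prod_{p\mid g}\left(1-\JS{d_0}p\frac1p\right).
$$
Also, $H(k/\alpha^2)=0$ unless $\alpha\mid\ell$. Hence each side of the
claimed identity is $h^*(d_0)$ times a product of local factors. Fix a prime
$p$, let $p^j\parallel\ell$, and put
$$
\kappa=\JS{d_0}p,\qquad
\Sigma_j=1+(p-\kappa)\frac{p^j-1}{p-1}\quad(j\ge0),\qquad\Sigma_{-1}=0.
$$
If $p\nmid m$, both local factors are $\Sigma_j$. Suppose that $p\mid m$, so
that the factor on the right is $\Sigma_j+\eps(p)p\Sigma_{j-1}$.

If $p\nmid k$, then $j=0$, and $\kappa=\eps(p)$ by \eqref{eq: residue}. The
factor on the left is $(1+\eps(p)\kappa)/2=1$, as required. If $p\mid k$,
then $j\ge1$ or $\kappa=0$, and in either case
$\Sigma_j-p\Sigma_{j-1}=1-\kappa$. This is the factor on the left when
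$p\mid D$. When $p\mid N$, that factor is
$1+\kappa+2(\Sigma_j-1)=\Sigma_j+p\Sigma_{j-1}$.
\end{proof}

\section{A modular form of weight $3/2$ with coefficients $H_{D,N}$}

In this section we derive the matrix identity behind the operator $V_m$,
conjugate it, and apply the result to Zagier's series.

\subsection{Zagier's Eisenstein series and unary theta series}
For $k\in\Q$ put
$$
\widehat H(k,y)=H(k)+\frac1{\sqrt y}\sum_{j\in\Z,\ j^2=-k}\psi(j^2y),
\qquad
\psi(y)=\frac1{8\pi}\int_1^\infty w^{-3/2}e^{-\pi yw}\,dw .
$$
This vanishes unless $k$ is an integer congruent to $0$ or $3$ modulo $4$.
Let $\Phi_m$ be the matrix $(e(-rs/2m))_{r,s\bmod 2m}$; in particular
$\Phi_1=\SM111{-1}$. We quote Zagier's theorem in its usual vector-valued
form, for which see also \cite[\S5]{EZ} and \cite[\S2]{Williams}.

\begin{theorem}[{\cite{Zagier}, \cite[\S2.2]{HZ}}]\label{theorem: Zagier}
Let $Z=(Z_0,Z_1)^\T$, where
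$Z_\mu(\tau)=\sum_{k\equiv-\mu\,(4)}\widehat H(k,y)q^{k/4}$. Then
$$
Z(\tau+1)=\SM100{-i}Z(\tau),\qquad
Z(-1/\tau)=\frac{\tau^{3/2}}{1-i}\,\Phi_1Z(\tau).
$$
\end{theorem}

Let $\vartheta_m(\tau,z)$ be the column vector with entries
$\sum_{j\equiv r\,(2m)}q^{j^2/4m}e(jz)$, $r\bmod 2m$. These entries are
linearly independent functions of $z$, and Poisson summation gives
\cite[\S5]{EZ}
\begin{equation}\label{eq: theta}
\vartheta_m\left(-\frac1\tau,\frac z\tau\right)
=\frac{\tau^{1/2}}{(1+i)\sqrt m}\,e\left(\frac{mz^2}\tau\right)
\Phi_m\vartheta_m(\tau,z).
\end{equation}

Let $\A$ be the set of integer matrices $A=\SM\alpha\beta0\delta$ with
$\alpha\delta=m$ and $0\le\beta<\delta$. It is a set of representatives for
the integer matrices of determinant $m$ under left multiplication by
$\SL(2,\Z)$. Hence, with $S=\SM0{-1}10$, the relation
$$
AS=\gamma A',\qquad\gamma\in\SL(2,\Z),\qquad
A'=\SM{\alpha'}{\beta'}0{\delta'}\in\A,
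$$
defines a permutation $A\mapsto A'$ of $\A$. Let $C_A$ be the $2\times2m$
matrix whose $(\mu,r)$-entry is $e(\beta s^2/4\delta)$ if $r=\alpha s$ with
$s\equiv\mu\pmod2$, and is $0$ otherwise. Substitution in the series shows
that
\begin{equation}\label{eq: CA}
\vartheta_1(A\tau,\alpha z)=C_A\,\vartheta_m(\tau,z).
\end{equation}

\begin{Lemma}\label{lemma: matrices}
For each $A\in\A$ there is a matrix $U\in\mathrm{GL}(2,\Q(i))$ such that
\begin{align}
Z(AS\tau)^\T&=(\alpha'\tau/\alpha)^{3/2}\,Z(A'\tau)^\T\,U^{-1},
\label{eq: ZU}\\
\sqrt\alpha\;C_A\Phi_m&=(1+i)\sqrt m\,\sqrt{\alpha'}\;UC_{A'}.
\label{eq: CU}
\end{align}
\end{Lemma}

\begin{proof}
Let $\gamma\in\SL(2,\Z)$ have bottom row $(c_\gamma,d_\gamma)$, and put
$J=c_\gamma\tau+d_\gamma$. For either branch of $\sqrt J$ there is a unitary
matrix $U$ with entries in $\Q(i)$ such that
$$
\vartheta_1(\gamma\tau,z/J)=\sqrt J\,e(c_\gamma z^2/J)\,U\vartheta_1(\tau,z),
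\qquad Z(\gamma\tau)=(\sqrt J)^3\,\overline U Z(\tau).
$$
Indeed, by \eqref{eq: theta} and Theorem \ref{theorem: Zagier} this holds for
the generators $\SM1101$ and $S$, with $U=\SM100i$ and $U=\Phi_1/(1+i)$. It
is preserved under products and inverses, and a change of branch replaces
$U$ by $-U$.

Now take $\gamma$ with $AS=\gamma A'$, and replace $(\tau,z)$ by
$(A'\tau,\alpha'z)$. The bottom row of $AS$ is $(\delta,0)$, so
$c_\gamma=\delta/\alpha'$ and $J=\delta\tau/\delta'=\alpha'\tau/\alpha$. Use
the principal branch. Since $\overline U^\T=U^{-1}$, the formula for $Z$
becomes \eqref{eq: ZU}. By \eqref{eq: CA}, the formula for $\vartheta_1$
becomes
$$
C_A\,\vartheta_m(-1/\tau,z/\tau)
=(\alpha'\tau/\alpha)^{1/2}\,e(mz^2/\tau)\,UC_{A'}\,\vartheta_m(\tau,z).
$$
Comparing with \eqref{eq: theta} and using linear independence, we get
\eqref{eq: CU}.
\end{proof}

\subsection{The Galois twist}
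Let $\sigma$ be the automorphism of $\Q(e(1/4m))$ that sends $e(1/4m)$ to
$e(\lambda/4m)$. It fixes $i$, because $\lambda\equiv1\pmod4$. For an odd
prime $p$, the number $\sqrt p$ is a power of $i$ times the Gauss sum
$\sum_{j\bmod p}\JS jp e(j/p)$, while $\sqrt2=e(1/8)+e(-1/8)$. So for every
$p\mid m$ the field contains $\sqrt p$, and
$\sigma(\sqrt p)=\JS\lambda p\sqrt p$. By Lemma \ref{lemma: lambda},
\begin{equation}\label{eq: sqrt}
\sigma(\sqrt\alpha)=\eps(\alpha)\sqrt\alpha\qquad\text{for all }\alpha\mid m.
\end{equation}
Let $\sigma$ act on matrices entrywise, and define a row vector
$F=(F_r)_{r\bmod2m}$ by
$$
F(\tau)=\frac1m\sum_{A\in\A}\eps(\alpha)\,\alpha^2\,Z(A\tau)^\T\,C_A^\sigma .
$$

\begin{Proposition}\label{prop: S}
For every $s$ modulo $2m$,
$$
\sum_{r\bmod2m}F_r(-1/\tau)\,e\left(-\frac{\lambda rs}{2m}\right)
=(1+i)\sqrt m\;\tau^{3/2}F_s(\tau).
$$
\end{Proposition}

\begin{proof}
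Apply $\sigma$ to \eqref{eq: CU}. It fixes $U$, $1+i$ and $\sqrt m$, so
\eqref{eq: sqrt} gives
$$
\eps(\alpha)\sqrt\alpha\;C_A^\sigma\Phi_m^\sigma
=(1+i)\sqrt m\;\eps(\alpha')\sqrt{\alpha'}\;UC_{A'}^\sigma .
$$
Multiply this on the left by $\alpha^{3/2}$ times \eqref{eq: ZU}. The matrix
$U$ cancels, and we find
$$
\eps(\alpha)\,\alpha^2\,Z(AS\tau)^\T C_A^\sigma\Phi_m^\sigma
=(1+i)\sqrt m\;\tau^{3/2}\,
\eps(\alpha')\,(\alpha')^2\,Z(A'\tau)^\T C_{A'}^\sigma .
$$
Summing over $A$ yields
$F(-1/\tau)\Phi_m^\sigma=(1+i)\sqrt m\,\tau^{3/2}F(\tau)$, as claimed.
\end{proof}

\subsection{The Fourier expansion of $F$}

\begin{Proposition}\label{prop: expansion}
If $D>1$, then
$$
F_r(\tau)=\sum_{k\equiv-\lambda r^2\,(4m)}H_{D,N}(k)\,q^{k/4m}.
$$
\end{Proposition}

\begin{proof}
Only the matrices $A$ with $\alpha\mid r$ contribute to $F_r$. Writing
$s=r/\alpha$ and $\delta=m/\alpha$, we have
\begin{align*}
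F_r(\tau)&=\sum_{\alpha\mid(m,r)}\eps(\alpha)\frac\alpha\delta
\sum_{\beta=0}^{\delta-1}e\left(\frac{\lambda\beta s^2}{4\delta}\right)
Z_{s\bmod2}\left(\frac{\alpha\tau+\beta}\delta\right)\\
&=\sum_{\alpha\mid(m,r)}\eps(\alpha)\,\alpha
\sum_{k'\equiv-\lambda s^2\,(4\delta)}
\widehat H(k',\alpha^2y/m)\,q^{\alpha^2k'/4m}.
\end{align*}
In summing over $\beta$ we used that every index $k'$ in $Z_{s\bmod2}$
satisfies $4\mid k'+\lambda s^2$.

For $\alpha\mid m$ and $k'\equiv0,3\pmod4$, the two conditions $\alpha\mid r$
and $k'\equiv-\lambda s^2\pmod{4\delta}$ are together equivalent to
$\alpha^2k'\equiv-\lambda r^2\pmod{4m}$. They clearly imply this congruence.
Conversely, the congruence gives $\alpha\mid r$, as $\alpha$ is squarefree
and prime to $\lambda$, and then $4\delta\mid\alpha(k'+\lambda s^2)$. If
$\alpha$ is odd, it can be cancelled. If $\alpha$ is even, then $\delta$ is
odd and $2\delta\mid k'+\lambda s^2$, which suffices because
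$k'+\lambda s^2\not\equiv2\pmod4$. Putting $k=\alpha^2k'$, we therefore have
$$
F_r(\tau)=\sum_{k\equiv-\lambda r^2\,(4m)}q^{k/4m}
\sum_{\alpha\mid m}\eps(\alpha)\,\alpha\,\widehat H(k/\alpha^2,\alpha^2y/m).
$$
By Lemma \ref{lemma: HDN} and the definition of $\widehat H$, the inner sum is
$$
H_{D,N}(k)+\sqrt{\frac my}\sum_{j^2=-k}\psi(j^2y/m)
\prod_{p\mid(m,j)}(1+\eps(p)).
$$
Take a prime $p\mid D$. If $-k=j^2$, then $\JS{-k}p\ne-1=\eps(p)$, so $p\mid j$
by \eqref{eq: residue}. Hence each of the products vanishes.
\end{proof}

\section{Pairing with binary theta series}

From now on $D>1$. Let $R(n)$ be the left side of \eqref{eq: main}. Note that
$R(0)=H_{D,N}(0)$ and that $R(n)=0$ for $n<0$. For $\nu\in\{0,1\}$ put
$$
f_\nu(\tau)=\sum_{n\equiv\nu\,(4)}R(n)\,q^{n/4}.
$$
The numbers $R(n)$ grow at most polynomially, so these series define
holomorphic functions on the upper half-plane. In this section we prove one
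functional equation for them and deduce the theorem.

\subsection{The functional equation}

\begin{Proposition}\label{prop: f}
We have $(f_0+f_1)(-1/\tau)=(1-i)\,\tau^{5/2}f_0(\tau)$.
\end{Proposition}

\begin{proof}
For $(x,\nu)\in r\xi+L$ write $F_{(x,\nu)}=F_r$. Since
$P(x,\nu)\equiv\lambda r^2/4m\pmod1$, Proposition \ref{prop: expansion} says
that $F_{(x,\nu)}$ is the sum of $H_{D,N}(k)q^{k/4m}$ over all $k$ with
$k/4m+P(x,\nu)\in\Z$. For $\nu\in\{0,1\}$, these are the numbers
$k=mn-mQ(x)$ with $n\equiv\nu\pmod4$. By \eqref{eq: dual}, the formula
$mQ(x)=Q(v,-u)/4$ and the substitution $u\mapsto-u$, it follows that
\begin{equation}\label{eq: fnu}
f_\nu(\tau)=\sum_{x:\ (x,\nu)\in L^\vee}F_{(x,\nu)}(\tau)\,q^{Q(x)/4}.
\end{equation}

Write $\xi=(x_0,\nu_0)$. Projection to the first component maps the set of
$(x,\nu)\in r\xi+L$ with $\nu\in\{0,1\}$ bijectively onto $rx_0+\Z^2$. Hence
$$
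f_0+f_1=\sum_{r\bmod2m}F_r\Theta_r,\qquad
\Theta_r(\tau)=\sum_{x\in rx_0+\Z^2}q^{Q(x)/4}.
$$
The bilinear form $x^\T Gx'/2$ has determinant $m$ on $\Z^2$, and the dual
lattice is $2G^{-1}\Z^2=\{x:(x,0)\in L^\vee\}$. Poisson summation therefore
gives
$$
\Theta_r(-1/\tau)=\frac\tau{i\sqrt m}\sum_{x:\ (x,0)\in L^\vee}
e\bigl(-r\gen{(x,0),\xi}\bigr)\,q^{Q(x)/4}.
$$
If $(x,0)\in s\xi+L$, then $\gen{(x,0),\xi}\equiv\lambda s/2m\pmod1$. We
multiply by $F_r(-1/\tau)$, sum over $r$, and apply Proposition \ref{prop: S}
to obtain
$$
(f_0+f_1)(-1/\tau)=\frac{1+i}i\,\tau^{5/2}
\sum_{x:\ (x,0)\in L^\vee}F_{(x,0)}(\tau)\,q^{Q(x)/4}.
$$
By \eqref{eq: fnu}, the last sum is $f_0(\tau)$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem: main}}
Let
$$
f(\tau)=(f_0+f_1)(4\tau)=\sum_{n\equiv0,1\,(4)}R(n)q^n,
\qquad\phi=f/\theta^5 .
$$
Since $\theta(-1/4\tau)=(1-i)\tau^{1/2}\theta(\tau)$, Proposition
\ref{prop: f} gives $\phi(-1/4\tau)=-\frac14f_0(\tau)/\theta(\tau)^5$. Thus
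both $\phi(\tau)$ and $\phi(-1/4\tau)$ have period $1$. In other words,
$\phi$ is invariant under $\SM1101$ and $\SM1041$, which generate
$\Gamma_0(4)$ modulo $\pm1$. So $f$ transforms under $\Gamma_0(4)$ as
$\theta^5$ does. Its coefficients grow at most polynomially, so it is
holomorphic at all cusps (apply \cite[Theorem 2.1.4]{Miyake} to $f^4$).
Hence $f\in M_{5/2}(\Gamma_0(4))$.

This space has the basis
$$
\theta(\tau)^5=1+10q+40q^2+\cdots,\qquad
\theta(\tau)\frac{\eta(4\tau)^8}{\eta(2\tau)^4}=q+2q^2+\cdots;
$$
see \cite[\S IV.1, Proposition 4]{Koblitz}. The constant term of $f$ is
$H_{D,N}(0)$, and its coefficient of $q^2$ is $0$. Therefore
$$
f(\tau)=H_{D,N}(0)\left(\theta(\tau)^5
-20\,\theta(\tau)\frac{\eta(4\tau)^8}{\eta(2\tau)^4}\right),
$$
and comparing coefficients gives \eqref{eq: main}. \qed

\begin{thebibliography}{99}

\bibitem{BGKMY}
K.~Bringmann, J.-W.~Guo, B.~Kane, M.~Mertens and Y.~Yang,
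\emph{Hurwitz class number relations and mock modular forms},
arXiv:2608.14371 (2026).

\bibitem{BS}
J.~H.~Bruinier and M.~Schwagenscheidt,
\emph{Theta lifts for Lorentzian lattices and coefficients of mock theta
functions}, arXiv:1912.08126 (2019).

\bibitem{Cohen}
H.~Cohen, \emph{Sums involving the values at negative integers of
$L$-functions of quadratic characters}, Math. Ann. \textbf{217} (1975),
271--285.

\bibitem{Cox}
D.~A.~Cox, \emph{Primes of the form $x^2+ny^2$}, Wiley, New York, 1989.

\bibitem{EZ}
M.~Eichler and D.~Zagier, \emph{The theory of Jacobi forms}, Progr. Math.
\textbf{55}, Birkh\"auser, Boston, 1985.

\bibitem{Geer}
G.~van der Geer, \emph{On the geometry of a Siegel modular threefold},
Math. Ann. \textbf{260} (1982), 317--350.

\bibitem{GY}
J.-W.~Guo and Y.~Yang, \emph{Class number relations arising from
intersections of Shimura curves and Humbert surfaces}, arXiv:1903.07225
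(2019).

\bibitem{HW}
J.~A.~Harvey and Y.~Wu, \emph{Hecke relations in rational conformal field
theory}, arXiv:1804.06860 (2018).

\bibitem{HZ}
F.~Hirzebruch and D.~Zagier, \emph{Intersection numbers of curves on Hilbert
modular surfaces and modular forms of Nebentypus}, Invent. Math.
\textbf{36} (1976), 57--113.

\bibitem{Koblitz}
N.~Koblitz, \emph{Introduction to elliptic curves and modular forms}, 2nd
ed., Grad. Texts in Math. \textbf{97}, Springer, New York, 1993.

\bibitem{Kudla}
S.~S.~Kudla, \emph{Special cycles and derivatives of Eisenstein series},
arXiv:math/0308295 (2003).

\bibitem{McGraw}
W.~J.~McGraw, \emph{The rationality of vector valued modular forms
associated with the Weil representation}, Math. Ann. \textbf{326} (2003),
105--122.

\bibitem{Miyake}
T.~Miyake, \emph{Modular forms}, Springer, Berlin, 1989.

\bibitem{Williams}
B.~Williams, \emph{Overpartition $M2$-rank differences, class number
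relations, and vector-valued mock Eisenstein series}, arXiv:1708.02569
(2017).

\bibitem{Zagier}
D.~Zagier, \emph{Nombres de classes et formes modulaires de poids $3/2$},
C. R. Acad. Sci. Paris S\'er. A \textbf{281} (1975), 883--886.

\end{thebibliography}

\end{document}
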